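\documentclass[11pt]{amsart}

\newtheorem{Theorem}{Theorem}

\begin{document}

\title{Ehrhart Polynomial Roots and the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B. Braun proved that the roots of a degree $d$ polynomial with non-negative coefficients in the binomial basis, and in particular those of an Ehrhart polynomial, lie within distance $d(d-\frac{1}{2})$ of $-\frac{1}{2}$. We derive this bound from one linear identity and the triangle inequality.
\end{abstract}
\maketitle

A \textit{lattice polytope} is the convex hull of finitely many points of $\mathbf{Z}^n$. If $P$ is a lattice polytope of dimension $d$, then by a theorem of E. Ehrhart, \cite{E}, there is a polynomial $L_P$ of degree $d$ such that the dilate $tP$ contains exactly $L_P(t)$ points of $\mathbf{Z}^n$ for each integer $t\geq 0$. This is the \textit{Ehrhart polynomial} of $P$. The book \cite{BR} is an introduction to the subject.

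M. Beck, J. De Loera, M. Develin, J. Pfeifle and R. Stanley, \cite{BDDPS}, bounded the norms of the roots of $L_P$ by $1+(d+1)!$. B. Braun, \cite{B}, replaced this with the quadratic bound below. His proof places the linear factors of the binomial coefficients in a disc, estimates the angle that this disc subtends at the origin by means of tangent lines and an arcsine inequality, and adds up angles to confine the binomial coefficients to a half-plane. Angle sums are also behind the refinements in \cite{BD} and \cite{P}, and are a classical tool for locating the zeros of combinations of polynomials (see \cite{M}, Section 8). The purpose of this note is to prove the same theorem with no angles, half-planes or trigonometry.

\begin{Theorem} (Braun, \cite{B}.) Let $h_0,\ldots,h_d$ be non-negative real numbers, not all zero. Then every complex root $z$ of
$$f(t)=\sum_{j=0}^{d}h_j\binom{t+d-j}{d}$$
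satisfies $|z+\frac{1}{2}|\leq d(d-\frac{1}{2})$.
\end{Theorem}

The polynomials $\binom{t+d-j}{d}$, $0\leq j\leq d$, form a basis for the polynomials of degree at most $d$. Theorem 1 covers Ehrhart polynomials because of the following result of R. Stanley, which plays no part in our proof.

\begin{Theorem} (Stanley, \cite{S}.) For a lattice polytope $P$ of dimension $d$, the coefficients of $L_P$ in this basis are non-negative integers.
\end{Theorem}

\begin{proof}[Proof of Theorem 1]
We may assume that $d\geq 1$ and $\sum_j h_j=1$. Let $f(z)=0$, put $b_j:=\binom{z+d-j}{d}$, and join $b_0,b_1,\ldots,b_d$ in order to form a polygonal path with $d$ edges. Let $\delta:=|b_m-b_{m+1}|$ be the length of a longest edge. Then $\delta>0$, for otherwise every $b_j$ would equal $f(z)=0$, whereas $\binom{t+d}{d}$ and $\binom{t}{d}$ have no common root.

Let $p$ be the midpoint of an edge or one of the inner vertices $b_1,\ldots,b_{d-1}$. Every $b_j$ is at most $d-\frac{1}{2}$ edges from $p$ along the path, so
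\begin{equation}\label{near}
|p|=|p-f(z)|=\Big|\sum_j h_j(p-b_j)\Big|\leq \Big(d-\frac{1}{2}\Big)\delta.
\end{equation}

Now $(z-m)b_m=(z+d-m)b_{m+1}$, since both sides equal the product $\frac{1}{d!}(z+d-m)(z+d-m-1)\cdots(z-m)$. Rearranged, this reads
\begin{equation}\label{identity}
\Big(z+\frac{1}{2}\Big)(b_m-b_{m+1})=m\,b_m+\frac{b_m+b_{m+1}}{2}+(d-1-m)\,b_{m+1}.
\end{equation}
The right side is the sum of one midpoint and $d-1$ inner vertices, counted with multiplicity, because the first term vanishes when $m=0$ and the last when $m+1=d$. Applying (\ref{near}) to these $d$ points gives $|z+\frac{1}{2}|\,\delta\leq d(d-\frac{1}{2})\,\delta$, and we divide by $\delta$.
\end{proof}

The idea of viewing $f(z)$ as a non-negative combination of the points $b_j$ is Braun's. The relation between $b_m$ and $b_{m+1}$ is standard. It is used in \cite{B}, \cite{BD} and \cite{P} to measure the angle between these two points, and a rearrangement like (\ref{identity}) occurs in the usual inductive proof of Worpitzky's identity. Reading a linear relation at the index where a quantity is largest is the device that proves Gershgorin's circle theorem, \cite{G}. Here it is applied to the differences $b_j-b_{j+1}$, which turns (\ref{identity}) into a bound on $z$. We have not found this argument in the literature.

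The proof gives a little more than was stated. An inner vertex is at most $d-1$ edges from every $b_j$, so the radius can be lowered to $(d-\frac{1}{2})+(d-1)^2=d^2-d+\frac{1}{2}$. We make no claim that this is optimal, and the angle sums of \cite{BD} and \cite{P} locate the roots more precisely. The quadratic order, however, cannot be improved even for Ehrhart polynomials, as shown in \cite{BHW}.

Finally, the signs of the $h_j$ matter only in the last step of (\ref{near}), where we used $\sum_j|h_j|=1$. Let $f$ be any complex polynomial of degree $d\geq 1$, written in the basis above. Then $\sum_j h_j$ is $d!$ times the leading coefficient, hence non-zero, and the same proof shows that every root $z$ of $f$ satisfies
$$\Big|z+\frac{1}{2}\Big|\leq \Big(d^2-d+\frac{1}{2}\Big)\,\frac{|h_0|+\cdots+|h_d|}{|h_0+\cdots+h_d|}.$$

\end{document}
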